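\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimizers of invariant higher-order variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{AMS Classification:} 58D05, 58E30, 49K27, 70H50.

\noindent\textbf{Keywords:} Euler-Poincar\'e equations, geometric splines, diffeomorphism groups, template matching.

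\begin{abstract}
The higher-order Euler-Poincar\'e equations of Gay-Balmaz, Holm, Meier, Ratiu and Vialard express that a curve in a Lie group is stationary for an invariant action. We prove that, for geometric $k$-splines of every order $k\ge2$, they characterize the smooth curves whose short arcs are unique global minimizers. The result holds on the diffeomorphism group of any closed manifold with the right-invariant $H^s$ metric, $s\ge1$, and on the volume-preserving group with the $L^2$ metric. It comes with a quantitative criterion that applies on intervals of any length. For higher-order template matching we obtain a similar criterion, together with existence and uniqueness of the minimizer near curves of zero spline action. On the $d$-torus we show that the spline energy vanishes identically when $s<1$ and $d>2s+2k-2$. The condition $s\ge1$ is therefore sharp there for $d\ge2k$. On the circle, the $L^2$ spline energy is nondegenerate although the geodesic distance vanishes.
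\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The aim of this paper.}
Gay-Balmaz, Holm, Meier, Ratiu and Vialard \cite[Theorem 3.1]{GHMRV} showed that a curve $g(t)$ in a Lie group is stationary for a right-invariant Lagrangian of order $k$ exactly when $\xi=\dot gg^{-1}$ satisfies
\begin{equation}\label{EP0}
\left(\partial_t+\ad^*_\xi\right)\sum_{j=0}^{k-1}(-1)^j\partial_t^j\frac{\delta\ell}{\delta\xi^{(j)}}=0 .
\end{equation}
They also found the stationarity conditions for matching a template to a series of images \cite[Theorem 5.1]{GHMRV}. The applications ask for minimizers, mainly on groups of diffeomorphisms, and the analysis of that case was left open \cite[\S5.3, \S8.1]{GHMRV}.

We strengthen both theorems, for the spline Lagrangians, from stationarity to global minimality. The competing curves need not be close to the solution in any topology. We allow weak metrics, whose norm does not control the gradient of the velocity. This includes the incompressible $L^2$-splines and the $H^1$-splines of \cite[\S3.2]{GHMRV}.

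\subsection{Previous work on splines and least action on diffeomorphism groups}

Riemannian cubics were studied in \cite{NHP}, and splines of higher order in \cite{CSC}. In finite dimensions, minimizers with prescribed boundary positions and velocities exist by compactness \cite{GGP}, and the minimality of short arcs belongs to the classical calculus of variations. Second-order models for shapes and images were developed in \cite{TrVi,SVN}.

The closest work in infinite dimensions is that of Tahraoui and Vialard \cite{TaVi}. They treat $k=2$ on the diffeomorphisms of an interval, with the strong $H^2$ metric. They compute the relaxation of the action, in which oscillations appear as a defect measure. They also give a Riccati condition under which oscillations do not improve a given path, and deduce existence in certain cases. Their work shows that the direct method cannot simply be carried over from geodesics to splines.

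For weak metrics, the minimality theorems we know of concern $k=1$. The model is the following result.

\begin{proposition}[Brenier \cite{Br}]
Let $(u,p)$ be a smooth solution of the incompressible Euler equations on $[0,T]$ in a bounded convex domain. If the supremum of the eigenvalues of $\nabla^2p$ is less than $\pi^2/T^2$, then the flow of $u$ is the unique minimizer of the kinetic action among volume-preserving flows with the same endpoints.
\end{proposition}

Analogues for the $H(\dv)$ metric were proved in \cite{GaVi,GNV}. In the opposite direction, the geodesic distance on the full diffeomorphism group vanishes for the $L^2$ metric \cite{MiMu}, and for $H^s$ with $s<1$ in dimension at least two \cite{JeMa}. These vanishing theorems produce paths of small length. They give no bound on the acceleration, and Theorem \ref{circle} shows that it cannot always be made small.

\subsection{Main content of the paper}

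\begin{description}
\item Section \ref{setting} fixes the groups and Lagrangians and proves three estimates that involve only the weak norm of a competing velocity.
\item Section \ref{minimality} gives an exact expansion of the action about an arbitrary curve. It yields a criterion for global minimality (Theorem \ref{main}) and the equivalence of \eqref{EP0} with minimality of short arcs (Corollary \ref{equiv}).
\item Section \ref{matching} gives the criterion for template matching (Theorem \ref{TM}). It then proves existence and uniqueness of minimizers for boundary data near rest, for large tolerance, and for images near the free evolution of the template (Theorem \ref{exist}).
\item Section \ref{low} treats metrics of order $s<1$. In high dimension the spline energy vanishes and the preceding results fail (Theorem \ref{vanish}). For the $L^2$ metric on the circle the energy is positive (Theorem \ref{circle}).
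\item Section \ref{outlook} lists what remains open.
\end{description}

\section{Geometric setting}\label{setting}

\subsection{Groups, metrics and reduced Lagrangians}

Fix $k\ge2$ and put $n=k-1$. Let $M$ be a closed connected oriented Riemannian manifold of dimension $d$. We consider three kinds of groups $G$, each with an inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$ on its Lie algebra $\g$.
\begin{itemize}
\item[(F)] $G$ is a finite-dimensional Lie group, with any inner product.
\item[(D)] $G=\Diff(M)$ and $\ip uv=\int_MAu\cdot v$. Here $A=(1+\Delta)^s$, $\Delta\ge0$ is the Bochner Laplacian, and $s\ge1$ is real.
\item[(V)] $G=\Diff_{vol}(M)$, $d\ge2$, with the $L^2$ inner product. In this case we set $A=1$.
\end{itemize}
Diffeomorphisms and vector fields are $C^\infty$ unless stated otherwise. Define $\ad^\dagger$ by $\ip{\ad^\dagger_uv}w=\ip v{\ad_uw}$. In case (D),
\begin{equation}\label{ad}
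\ad_uv=\nabla_vu-\nabla_uv,\qquad
\ad^\dagger_uv=A^{-1}\left(\nabla_uAv+(\nabla u)^{\mathsf T}Av+(\dv u)Av\right).
\end{equation}
In case (V) the second expression is followed by the projector $\mathbb P$ onto divergence-free fields. The Levi-Civita connection of the right-invariant metric is given by
\begin{equation}\label{Gamma}
\Gamma_uv=\tfrac12\left(\ad^\dagger_uv+\ad^\dagger_vu-\ad_uv\right),
\qquad\text{so that}\qquad \ip{\Gamma_uv}w=-\ip v{\Gamma_uw}.
\end{equation}
Along a curve $g$ with velocity $\xi=\dot gg^{-1}$, put
\[
D=\partial_t+\Gamma_\xi,\qquad \eta_j=D^j\xi .
\]
We study the action
\begin{equation}\label{action}
\mathcal J[g]=\int_0^T\ell\,dt,\qquad
\ell=\frac12\sum_{j=0}^n\tau_j\|\eta_j\|^2,\qquad \tau_n=1,\quad\tau_j\ge0 .
\end{equation}
The \emph{pure} case $\tau_0=\dots=\tau_{n-1}=0$ gives geometric $k$-splines. The other coefficients add tension, as for elastica.

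A curve is \emph{admissible} if it is continuous and piecewise smooth in time, with $\xi$ of class $C^{n-1}$. Then $\eta_0,\dots,\eta_{n-1}$ are continuous. The \emph{data} of the curve at a given time are the values of $g,\eta_0,\dots,\eta_{n-1}$. They are equivalent to the $(k-1)$-jet of $g$. A \emph{minimizer} always means a global minimizer among admissible curves with the prescribed data.

\subsection{Three estimates}

On a diffeomorphism group, $\Gamma_wp$ loses a derivative of $p$. The first lemma says that it loses none of $w$.

\begin{lemma}\label{bounded}
In all three cases, $b(p):=\sup_{\|w\|=1}\|\Gamma_wp\|$ is a finite continuous seminorm on $\g$. In cases {\rm(D)} and {\rm(V)} this means that $b(p)\le C\|p\|_{C^{N_0}}$ for some fixed $N_0$. Along any admissible curve,
\begin{equation}\label{Adbound}
\|\Ad_{g(t)g(t')^{-1}}w\|\le\|w\|\exp\Big|\int_{t'}^tb(\xi)\Big| .
\end{equation}
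\end{lemma}

\begin{proof}
Case (F) is clear. In case (V), $\Gamma_wp=\mathbb P\nabla_wp$, so $b(p)\le\|\nabla p\|_\infty$.

In case (D), write $2\Gamma_wp=\ad^\dagger_wp+(\ad^\dagger_p+\ad_p)w$. By \eqref{ad}, the first term is a pseudodifferential operator of order $1-2s\le0$ applied to $w$. Up to operators of order zero, $\ad^\dagger_p+\ad_p$ equals $A^{-1}[\nabla_p,A]$. This has order zero because $\nabla_p$ has scalar principal symbol. Thus $w\mapsto\Gamma_wp$ is bounded on $H^s$. It depends continuously on $p$ by the closed graph theorem.

Finally, $z=\Ad_{g(t)g(t')^{-1}}w$ satisfies $\dot z=\ad_\xi z$, and \eqref{Gamma} gives $\ip{\ad_\xi z}z=\ip{\Gamma_z\xi}z$. Gronwall's inequality yields \eqref{Adbound}.
\end{proof}

In cases (D) and (V), define the momentum map $f\diamond\pi\in\g$ of $f,\pi\in C^\infty(M)$ by
\[
\ip{f\diamond\pi}v=-\int_M\pi\,df(v)\qquad(v\in\g).
\]
The next lemma carries to second order the test function argument that Michor and Mumford \cite{MiMu} used for the $H(\dv)$ distance.

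\begin{lemma}\label{transport}
In cases {\rm(D)} and {\rm(V)} there is a constant $C_0$ with the following property. Let $h$ be a continuous piecewise smooth curve with $h(0)=e$ and velocity $v=\dot hh^{-1}$. Then, for all $f,\pi\in C^\infty(M)$,
\[
\left|\int_M\pi\,\big(f\circ h(t)^{-1}-f\big)-\int_0^t\ip{f\diamond\pi}v\right|
\le C_0\|f\|_{C^1}\|\pi\|_{C^1}\Big(\int_0^t\|v\|\Big)^2 .
\]
\end{lemma}

\begin{proof}
In both cases $\|v\|_{L^2}+\|\dv v\|_{L^2}\le C\|v\|$. This is where $s\ge1$ is needed. The function $\rho=f\circ h^{-1}-f$ satisfies $|\rho|\le2\|f\|_\infty$ and $\partial_t\rho=-d\rho(v)-df(v)$. Hence
\[
\frac12\frac d{dt}\|\rho\|_{L^2}^2=\int_M\rho\left(\tfrac12\rho\dv v-df(v)\right)
\le C\|f\|_{C^1}\|\rho\|_{L^2}\|v\|,
\]
and so $\|\rho(t)\|_{L^2}\le C\|f\|_{C^1}\int_0^t\|v\|$. The same transport equation gives
\[
\left|\frac d{dt}\int_M\pi\rho-\ip{f\diamond\pi}v\right|
=\left|\int_M\rho\dv(\pi v)\right|\le C\|\pi\|_{C^1}\|\rho\|_{L^2}\|v\| .
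\]
Integration in time proves the claim.
\end{proof}

\begin{lemma}\label{loop}
In all three cases there is a continuous seminorm $c$ on $\g$ such that
\[
\left|\int_0^T\ip mv\,dt\right|\le c(m)\Big(\int_0^T\|v\|\,dt\Big)^2
\]
for every fixed $m\in\g$ and every piecewise smooth loop $h$ based at $e$, with $v=\dot hh^{-1}$. In cases {\rm(D)} and {\rm(V)} one can take $c(m)=C\|Am\|_{C^1}$.
\end{lemma}

\begin{proof}
In cases (D) and (V), let $f_a$ be the coordinate functions of an isometric embedding of $M$ in a Euclidean space, and put $\pi_a=-df_a(Am)$. Since $\sum_adf_a\otimes df_a$ is the metric of $M$, we have the Clebsch representation $m=\sum_af_a\diamond\pi_a$. Apply Lemma \ref{transport} with $h(T)=e$.

In case (F), choose $F\in C_c^\infty(G)$, depending linearly on $m$, with $dF(e)=\ip m\cdot$. The right-trivialized differential of $F$ is Lipschitz for the right-invariant distance, with constant $C\|m\|$. Thus $|\frac d{dt}F(h)-\ip mv|\le C\|m\|\|v\|\int_0^t\|v\|$. Integrate around the loop.
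\end{proof}

\section{Higher-order Euler-Poincar\'e equations and minimality}\label{minimality}

\subsection{An exact expansion of the action}

On each interval where $g$ is smooth, define covariant Ostrogradsky momenta by
\begin{equation}\label{momenta}
p_n=\eta_n,\qquad p_j=\tau_j\eta_j-Dp_{j+1}\quad(0\le j<n),
\end{equation}
and put
\begin{equation}\label{m}
m=p_0+\frac12\sum_{j<n}\left(\ad_{\eta_j}p_{j+1}+\ad^\dagger_{\eta_j}p_{j+1}-\ad^\dagger_{p_{j+1}}\eta_j\right).
\end{equation}
Sums over $j<n$ start at $j=0$. By \eqref{Gamma}, definition \eqref{m} means that
\begin{equation}\label{mweak}
\ip mw=\ip{p_0}w+\sum_{j<n}\ip{p_{j+1}}{\Gamma_w\eta_j}\qquad(w\in\g).
\end{equation}
Given a second curve $\tilde g$, we mark its quantities with a tilde and write
\[
w_j=\tilde\eta_j-\eta_j,\qquad w=w_0=\tilde\xi-\xi,\qquad X=\sum_{j<n}\ip{p_{j+1}}{w_j}.
\]

\begin{proposition}\label{expansion}
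Wherever both curves are smooth,
\begin{equation}\label{identity}
\tilde\ell-\ell=\dot X+\ip mw+\frac12\sum_{j=0}^n\tau_j\|w_j\|^2-\sum_{j<n}\ip{\Gamma_wp_{j+1}}{w_j}.
\end{equation}
\end{proposition}

\begin{proof}
Subtracting the recursions for $\tilde\eta_{j+1}$ and $\eta_{j+1}$ gives
\begin{equation}\label{wrec}
w_{j+1}=Dw_j+\Gamma_ww_j+\Gamma_w\eta_j .
\end{equation}
The operators $\Gamma_\xi$ and $\Gamma_w$ are skew. Hence \eqref{momenta} and \eqref{wrec} yield
\[
\frac d{dt}\ip{p_{j+1}}{w_j}
=\ip{\tau_j\eta_j-p_j}{w_j}+\ip{p_{j+1}}{w_{j+1}}-\ip{p_{j+1}}{\Gamma_w\eta_j}+\ip{\Gamma_wp_{j+1}}{w_j}.
\]
Sum over $j<n$ and use \eqref{mweak} to obtain
\[
\dot X=\sum_{j=0}^n\tau_j\ip{\eta_j}{w_j}-\ip mw+\sum_{j<n}\ip{\Gamma_wp_{j+1}}{w_j}.
\]
Insert this in $\tilde\ell-\ell=\sum_j\tau_j\ip{\eta_j}{w_j}+\frac12\sum_j\tau_j\|w_j\|^2$.
\end{proof}

Take $\tilde\xi=\xi+\varepsilon\zeta$ in \eqref{identity}, with $\zeta$ compactly supported in time. All $w_j$ are $O(\varepsilon)$, so the first variation of $\int\ell\,dt$ is $\int\ip m\zeta\,dt$. Therefore $\ip m\cdot$ is the sum in \eqref{EP0}, and the $k^{th}$-order Euler-Poincar\'e equation reads
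\begin{framed}
\begin{equation}\label{EP}
\dot m+\ad^\dagger_\xi m=0 .
\end{equation}
\end{framed}

In the last term of \eqref{identity}, the argument of $\Gamma$ that loses a derivative belongs to the reference curve. We control the other factors by a relative energy estimate, as in weak-strong uniqueness \cite{Da}. Put
\[
B=\sup_t\sum_{j<n}b(\eta_j),\qquad
\Pi=\sup_t\max_{1\le j\le n}b(p_j),\qquad
W^2=\int_0^T\|w_n\|^2dt .
\]
The numbers $B$ and $\Pi$ depend only on $g$.

\begin{lemma}\label{relative}
If two admissible curves $g$ and $\tilde g$ have the same data at $t=0$, then
\begin{align}
\sup_t\sum_{j<n}\|w_j(t)\|&\le e^{(1+B)T}\sqrt T\,W,\label{rel1}\\
\int_0^T\sum_{j<n}|\ip{\Gamma_wp_{j+1}}{w_j}|\,dt&\le T^2e^{2(1+B)T}\,\Pi\,W^2 .\label{rel2}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{wrec} as $\dot w_j+\Gamma_{\tilde\xi}w_j=w_{j+1}-\Gamma_w\eta_j$ and pair it with $w_j$. The term containing $\tilde\xi$ vanishes by skewness. Hence
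\[
\|w_j(t)\|\le\int_0^t\big(\|w_{j+1}\|+b(\eta_j)\|w\|\big).
\]
So $y=\sum_{j<n}\|w_j\|$ satisfies $y(t)\le\sqrt T\,W+(1+B)\int_0^ty$, and \eqref{rel1} follows. The integrand in \eqref{rel2} is at most $\Pi y^2$.
\end{proof}

\subsection{The minimality theorem}

\begin{theorem}[Global minimality]\label{main}
In any of the cases {\rm(F)}, {\rm(D)}, {\rm(V)}, let $g$ be a smooth solution of \eqref{EP} on $[0,T]$, and put
\[
\theta=T^2e^{2(1+B)T}\left(\Pi+Te^{2BT}c(m(0))\right).
\]
Every admissible curve $\tilde g$ with the same data as $g$ at $0$ and $T$ satisfies
\begin{equation}\label{gap}
\mathcal J[\tilde g]-\mathcal J[g]\ge\left(\tfrac12-\theta\right)\int_0^T\|\tilde\eta_n-\eta_n\|^2dt .
\end{equation}
If $\theta<\frac12$, then $g$ is the unique minimizer. In that case, along every minimizing sequence, $\tilde\eta_n\to\eta_n$ in $L^2(0,T)$ and $\tilde\eta_j\to\eta_j$ uniformly in time for $j<n$, with respect to $\|\cdot\|$.
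\end{theorem}

\begin{proof}
By right invariance we may assume $g(0)=e$. Then $h=g^{-1}\tilde g$ is a loop based at $e$, and its velocity $v$ satisfies $w=\Ad_gv$. By \eqref{EP}, the quantity $\ip{m(t)}{\Ad_{g(t)}z}$ is constant for each fixed $z\in\g$. Hence $\ip{m(t)}{w(t)}=\ip{m(0)}{v(t)}$. Lemma \ref{loop}, \eqref{Adbound} and \eqref{rel1} now give
\[
\left|\int_0^T\ip mw\,dt\right|\le c(m(0))\left(Te^{BT}e^{(1+B)T}\sqrt T\,W\right)^2 .
\]
The function $X$ is continuous and vanishes at $0$ and $T$. Integrating \eqref{identity} and using \eqref{rel2} proves \eqref{gap}. Uniqueness and convergence follow from \eqref{gap} and \eqref{rel1}.
\end{proof}

\begin{corollary}\label{equiv}
In cases {\rm(F)}, {\rm(D)} and {\rm(V)}, these properties of a smooth curve $g:[0,T]\to G$ are equivalent.
\begin{itemize}
\item[\rm(i)] $g$ satisfies the $k^{th}$-order Euler-Poincar\'e equation for \eqref{action}.
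\item[\rm(ii)] For some $\delta>0$, the restriction of $g$ to each interval of length at most $\delta$ is a minimizer for its endpoint data.
\item[\rm(iii)] For some $\delta>0$, each such restriction is the unique minimizer.
\end{itemize}
\end{corollary}

\begin{proof}
The functions $b(\eta_j)$, $b(p_j)$ and $c(m)$ are bounded on $[0,T]$. So $\theta=O(\delta^2)$ uniformly over intervals of length at most $\delta$, and (i) implies (iii). Clearly (iii) implies (ii). Under (ii), the curve is stationary for variations $\exp(\varepsilon\zeta)g$ supported in short intervals. These have $\delta\xi=\dot\zeta-\ad_\xi\zeta$, so $\int\ip m{\dot\zeta-\ad_\xi\zeta}\,dt=0$, which is \eqref{EP}.
\end{proof}

\begin{remark}
The interval in Theorem \ref{main} need not be short. In the pure case all $p_j$ vanish along a geodesic. Thus, for any $T$, every solution that is sufficiently $C^\infty$-close to a given smooth geodesic is the unique minimizer for its own data. This holds even if the geodesic has conjugate points.
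\end{remark}

\begin{remark}\label{flat}
One may replace $\Gamma$ by zero in the definitions of $D$, $\eta_j$ and $p_j$, and take $m=p_0$. Then \eqref{identity} holds without its last term. Theorem \ref{main}, Corollary \ref{equiv} and Theorem \ref{TM} below remain valid, with the same proofs and the same seminorm $b$. This covers the Lagrangian $\ell_1=\frac12\|\dot\xi\|^2$ of \cite[\S5.3]{GHMRV}. Their $\ell_2$ is the pure case of \eqref{action} with $k=2$.
\end{remark}

\subsection{Examples}

\paragraph{Example 1: Incompressible $L^2$-splines.}
In case (V), take the pure Lagrangian with $k=2$ and write $u=\xi$. Then $a=\eta_1=\partial_tu+\mathbb P\nabla_uu$ is the divergence-free force that drives the fluid, and
\[
m=-\partial_ta-\mathbb P\left(\nabla_ua+(\nabla a)^{\mathsf T}u\right).
\]
Put $U=\sup_t\|\nabla u\|_\infty$. Suppose that a solution of \eqref{EP} satisfies
\[
T^2e^{2(1+U)T}\Big(\sup_t\|\nabla a\|_\infty+CTe^{2UT}\|m(0)\|_{C^1}\Big)<\tfrac12 ,
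\]
where $C=C(M)$ is the constant of Lemma \ref{loop}. Then $a$ is the unique force of least space-time $L^2$ norm that steers the fluid between the given particle positions and velocities. This is a second-order counterpart of Brenier's theorem.

\paragraph{Example 2: The NHP equation.}
On $SO(3)$ with $\ell=\frac12|\dot\Omega|^2$, equation \eqref{EP} is the equation $\dddot\Omega=\Omega\times\ddot\Omega$ of \cite{NHP}. The momentum $m=-\ddot\Omega$ has constant length. We claim that a solution is the unique minimizer whenever
\[
|\ddot\Omega|\,T^3<24,
\]
however large $\Omega$ and $\dot\Omega$ are. By Remark \ref{flat},
\[
\mathcal J[\tilde g]-\mathcal J[g]=\frac12\int_0^T|\dot w|^2dt+\int_0^Tm(0)\cdot v\,dt,\qquad |v|=|w| .
\]
Write $m(0)=x\times y$ with $|x|=1$ and $|y|=|m(0)|$. Integrating $\frac d{dt}(y\cdot hx)$ around the loop $h$ gives $\int m(0)\cdot v=-\int y\cdot(v\times(hx-x))$. Let $L=\int_0^T|v|$. Since $|h(t)x-x|\le\min(\int_0^t|v|,\int_t^T|v|)$, this integral is at most $|m(0)|L^2/4$ in absolute value. Finally $L=\int(\frac T2-t)\frac d{dt}|w|\,dt$, so $L^2\le\frac{T^3}{12}\int|\dot w|^2$. The claim follows.

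\section{Minimizers for higher-order template matching}\label{matching}

In this section we are in case (D) or (V). Fix $\sigma>0$, times $0=t_0<t_1<\dots<t_l=T$, a template $I_0$ and targets $I_1,\dots,I_l$, all in $C^\infty(M)$. The matching functional of \cite[\S5.2]{GHMRV} for images is
\begin{equation}\label{E}
E[g]=\mathcal J[g]+\frac1{2\sigma^2}\sum_{i=1}^l\|I_0\circ g(t_i)^{-1}-I_i\|_{L^2}^2 .
\end{equation}
The data at $t=0$ are prescribed, with $g(0)=e$. The data at $T$ are free.

\subsection{A sufficient condition for global minimality}

Let $g$ be admissible and smooth on each $[t_{i-1},t_i]$. Put
\[
f_i=I_0\circ g(t_i)^{-1},\qquad \pi_i=\sigma^{-2}(f_i-I_i).
\]
We call $g$ an \emph{extremal} if $\delta E=0$ at $g$. These are the curves described by \cite[Theorem 5.1]{GHMRV}.

\begin{theorem}\label{TM}
Let $g$ be an extremal and put
\[
\theta'=T^2e^{2(1+B)T}\Big(\Pi+C_0Te^{2BT}\sum_{i=1}^l\|f_i\|_{C^1}\|\pi_i\|_{C^1}\Big).
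\]
Every admissible $\tilde g$ with the same initial data satisfies
\[
E[\tilde g]-E[g]\ge\left(\tfrac12-\theta'\right)\int_0^T\|\tilde\eta_n-\eta_n\|^2dt
+\frac1{2\sigma^2}\sum_{i=1}^l\|\tilde f_i-f_i\|_{L^2}^2 .
\]
In particular, $g$ is the unique minimizer of $E$ if $\theta'<\frac12$.
\end{theorem}

\begin{proof}
The $i$th mismatch term changes by
\[
\frac1{2\sigma^2}\|\tilde f_i-f_i\|_{L^2}^2+\int_M\pi_i(\tilde f_i-f_i).
\]
Consider $h_i(t)=g(t_i)g(t)^{-1}\tilde g(t)g(t_i)^{-1}$. This curve starts at $e$, has velocity $v_i=\Ad_{g(t_i)g(t)^{-1}}w$, and satisfies $\tilde f_i=f_i\circ h_i(t_i)^{-1}$. By Lemma \ref{transport}, \eqref{Adbound} and \eqref{rel1},
\[
\left|\int_M\pi_i(\tilde f_i-f_i)-\int_0^{t_i}\ip{f_i\diamond\pi_i}{v_i}\,dt\right|
\le C_0\|f_i\|_{C^1}\|\pi_i\|_{C^1}\,T^3e^{2BT}e^{2(1+B)T}W^2 .
\]
Together with \eqref{identity} and \eqref{rel2}, this gives
\[
E[\tilde g]-E[g]=\mathcal L+\frac12\sum_j\tau_j\int_0^T\|w_j\|^2dt
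+\frac1{2\sigma^2}\sum_i\|\tilde f_i-f_i\|_{L^2}^2+\mathcal Q,
\]
where $|\mathcal Q|\le\theta'W^2$ and
\[
\mathcal L=\int_0^T\Big(\ip mw+\sum_{t_i>t}\ip{f_i\diamond\pi_i}{\Ad_{g(t_i)g(t)^{-1}}w}\Big)dt
+\sum_{i=1}^l\left(X(t_i^-)-X(t_{i-1}^+)\right).
\]

For $\tilde\xi=\xi+\varepsilon\zeta$, every term other than $\mathcal L$ is $O(\varepsilon^2)$. First take $\zeta$ supported between the times $t_i$. Since $\delta E=0$, the integrand of $\mathcal L$ vanishes as a linear form in $w$. Next, the linearization of $w_j$ is $\zeta^{(j)}$ plus terms with fewer time derivatives. Its values at $t_1,\dots,t_l$, for $j<n$, can therefore be chosen freely. It follows that $p_1,\dots,p_n$ are continuous and vanish at $T$. These two facts imply $\mathcal L=0$ for every competitor, which proves the inequality.
\end{proof}

\subsection{Existence and uniqueness of minimizers}

Call a smooth curve \emph{free} if $\eta_n\equiv0$. Geodesics, including constant curves, are free. For $k=2$ there are no others.

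\begin{theorem}\label{exist}
Consider the pure $k$-spline Lagrangian in case {\rm(D)} or {\rm(V)}, and fix $T>0$.
\begin{itemize}
\item[\rm(a)] For all endpoint data in a $C^\infty$-neighbourhood of those of the constant curve $e$, the action $\mathcal J$ has exactly one minimizer. It is smooth and solves \eqref{EP}.
\end{itemize}
Suppose now that the initial data in \eqref{E} are those of a free curve $\bar g:[0,T]\to G$.
\begin{itemize}
\item[\rm(b)] For any smooth $I_0,\dots,I_l$ and all sufficiently large $\sigma$, the functional $E$ has exactly one minimizer.
\item[\rm(c)] In case {\rm(D)}, fix any $\sigma>0$ and any smooth $I_0$. Then $E$ has exactly one minimizer for all targets $(I_i)$ in a $C^\infty$-neighbourhood of $(I_0\circ\bar g(t_i)^{-1})$.
\end{itemize}
In {\rm(b)} and {\rm(c)} the minimizer is an extremal, smooth on each $[t_{i-1},t_i]\times M$.
\end{theorem}

We use the following published facts, from \cite{EbMa} in case (V) and \cite{BHM,BBCEK} in case (D). For every large integer $r$, the group $G^r$ of diffeomorphisms of class $H^r$ is a Hilbert manifold and a topological group. The metric extends smoothly to $G^r$ and has a smooth spray, hence a smooth Levi-Civita connection. For an operator $Q$, write $Q_gV=(Q(V\circ g^{-1}))\circ g$. In case (V), $\mathbb P_g$ depends smoothly on $g\in G^r$ as an operator on $H^r$ vector fields along $g$. In case (D), $A_g^{-1}$ depends smoothly on $g$ as an operator from $H^{r-2s}$ to $H^r$ vector fields along $g$.

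\begin{proof}
We construct a stationary curve by shooting in $G^r$, prove that it is smooth, and apply Theorem \ref{main} or \ref{TM}. Fix a large integer $r$.

\medskip\noindent\emph{Step 1: the stationarity system.}
Let $D_t$ denote the covariant derivative on $G^r$ and $\mathcal R$ its curvature. Consider vector fields $V_0,\dots,V_{n-1},P_0,\dots,P_n$ along $g$, put $V_n=P_n$, and impose
\begin{equation}\label{ODE}
\begin{gathered}
\dot g=V_0,\qquad D_tV_j=V_{j+1},\qquad D_tP_{j+1}=-P_j\qquad(0\le j<n),\\
D_tP_0=-\sum_{j<n}\mathcal R(V_j,P_{j+1})V_0 .
\end{gathered}
\end{equation}
This is the spline equation of \cite{CSC}, written as a smooth ordinary differential equation on a Hilbert manifold. For a variation with field $Y$ we have $D_\varepsilon V_0=D_tY$ and $D_\varepsilon V_{j+1}=D_tD_\varepsilon V_j+\mathcal R(Y,V_0)V_j$. The curvature satisfies $\ip{\mathcal R(Y,V_0)V_j}P=-\ip{\mathcal R(V_j,P)V_0}Y$. Hence, along a solution of \eqref{ODE},
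\begin{equation}\label{firstvar}
\partial_\varepsilon\tfrac12\|V_n\|^2
=\frac d{dt}\Big(\ip{P_0}Y+\sum_{j<n}\ip{P_{j+1}}{D_\varepsilon V_j}\Big).
\end{equation}
So solutions are stationary for $\mathcal J$ with fixed endpoint data.

The function
\[
F_i(g)=\tfrac12\|I_0\circ g^{-1}-I_i\|_{L^2}^2=\tfrac12\int_M(I_0-I_i\circ g)^2\operatorname{Jac}g
\]
is smooth on $G^r$. Its gradient is $(f\diamond(f-I_i))\circ g$, where $f=I_0\circ g^{-1}$. Explicitly,
\begin{equation}\label{gradF}
\grad F_i(g)=
\begin{cases}
-A_g^{-1}\left[(I_0-I_i\circ g)\,(Tg)^{-\mathsf T}\nabla I_0\right]&\text{in case (D)},\\[2pt]
-\mathbb P_g\left[(I_0-I_i\circ g)\,(\nabla I_i)\circ g\right]&\text{in case (V)}.
\end{cases}
\end{equation}
For (V) we used that $(f-I_i)\nabla(f-I_i)$ is a gradient. The brackets are smooth functions of $g$, with values in $H^{r-1}$ and $H^r$ respectively. Thus $\grad F_i$ is a smooth vector field on $G^r$. It is jointly $C^1$ in $g$ and $I_i\in C^{r+2}(M)$.

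For the matching problem, solve \eqref{ODE} from the prescribed initial data and $z=(P_0,\dots,P_n)(0)$. At each $t_i$, including $t_l$, insert the jump
\[
P_0(t_i^+)=P_0(t_i^-)+\sigma^{-2}\grad F_i(g(t_i)).
\]
Let $\mathcal S(z)=(P_0,\dots,P_n)(T^+)$, read in a local trivialization near $\bar g(T)$. By \eqref{firstvar}, the resulting curve satisfies
\begin{equation}\label{dE}
\delta E=\ip{P_0(T^+)}{Y(T)}+\sum_{j<n}\ip{P_{j+1}(T)}{D_\varepsilon V_j(T)}
\end{equation}
for all variations that fix the initial data. Zeros of $\mathcal S$ therefore give stationary curves of $E$.

\medskip\noindent\emph{Step 2: solving the system.}
For (a), consider the map from initial values of \eqref{ODE} to the data at $0$ and $T$. The linearization of \eqref{ODE} at the constant solution is $Y^{(2k)}=0$. Two-point Hermite interpolation by polynomials of degree at most $2k-1$ is uniquely solvable. So the map is a local diffeomorphism.

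For (b), regard $\sigma^{-2}$ as a parameter. When it is zero, $z=0$ produces $\bar g$, and $\mathcal S(0)=0$. The equations for the $P_j$ are linear and homogeneous in the $P_j$. Hence $d\mathcal S(0)$ is the propagator of a linear differential equation along $\bar g$, and is invertible. The implicit function theorem gives a zero of $\mathcal S$ for large $\sigma$.

For (c), start with the targets $I_i=I_0\circ\bar g(t_i)^{-1}$. The bracket in \eqref{gradF} vanishes at $\bar g(t_i)$, so again $\mathcal S(0)=0$. The derivative of $\grad F_i$ at that point factors through the compact inclusion $H^{r-1}\subset H^{r-2s}$. Thus $d\mathcal S(0)$ is a compact perturbation of the propagator above, and it suffices to prove injectivity.

Suppose $d\mathcal S(0)\zeta=0$, and let $g_\varepsilon$ be the curve obtained from $z=\varepsilon\zeta$. Then $\mathcal S(\varepsilon\zeta)=O(\varepsilon^2)$, so \eqref{dE} gives $\frac d{d\varepsilon}E[g_\varepsilon]=O(\varepsilon^2)$. Since $E[g_0]=0$, we get
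\[
\frac12\int_0^T\|P_n\|^2dt\le E[g_\varepsilon]=O(|\varepsilon|^3).
\]
Hence the derivative of $P_n$ at $\varepsilon=0$ vanishes identically. By $D_tP_{j+1}=-P_j$, the same holds for every $P_j$, so $\zeta=0$. The implicit function theorem, with the targets as parameters, now gives a zero of $\mathcal S$.

In all three parts, the relevant derivative remains invertible at the nearby solutions just found.

\medskip\noindent\emph{Step 3: smoothness in space.}
We use the equivariance argument of \cite{EbMa}. Choose $Z_1,\dots,Z_q\in\g$ that span every tangent space of $M$, and put $\psi_a=\exp(a_1Z_1)\cdots\exp(a_qZ_q)$. Right translation by $\psi_a$ is a smooth isometry of $G^r$. It carries our solution to a solution whose prescribed data, and template $I_0$, are composed with $\psi_a$.

These data depend smoothly on $a$, because the original data are $C^\infty$. The translated solution depends continuously on $a$. By local uniqueness it agrees, for small $a$, with the smooth family given by the implicit function theorem. Evaluating at a point $x$, we find that $(t,a)\mapsto g(t)(\psi_a(x))$ is smooth between the jump times, up to the endpoints. Since $a\mapsto\psi_a(x)$ is a submersion at $0$, the curve $g$ is smooth in $(t,x)$ on each such interval. It therefore solves \eqref{EP} in (a), and is an extremal in (b) and (c).

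\medskip\noindent\emph{Step 4: minimality.}
We have $\eta_j=V_j\circ g^{-1}$ and $p_j=P_j\circ g^{-1}$. Let the parameters tend to their reference values. Uniformly in time, the $\eta_j$ stay bounded in $H^r$ and the $p_j$ tend to zero in $H^r$. Since $r$ is large, Lemmas \ref{bounded} and \ref{loop} and formula \eqref{m} show that $B$ stays bounded, while $\Pi$ and $c(m(0))$ tend to zero. In (b) and (c), the $f_i$ stay bounded in $C^1$ and $\pi_i\to0$ in $C^1$. So $\theta$, respectively $\theta'$, tends to zero, and Theorem \ref{main} or \ref{TM} applies.
\end{proof}

\section{Splines for metrics of order below one}\label{low}

Now let $M=\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $G=\Diff(M)$, and take $A=(1+\Delta)^s$ with $0\le s<1$. Formulas \eqref{ad}--\eqref{action} and \eqref{momenta}--\eqref{EP} remain valid. We use the pure Lagrangian and define the \emph{spline energy}
\[
\mathcal E_k(\varphi)=\inf\int_0^1\|\eta_n\|^2dt .
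\]
The infimum is over smooth curves from $e$ to $\varphi$ that are constant near $t=0$ and $t=1$.

\subsection{Vanishing of the spline energy}

\begin{theorem}\label{vanish}
If $0\le s<1$ and $d>2s+2k-2$, then $\mathcal E_k$ vanishes on the identity component of $\Diff(\mathbb T^d)$.
\end{theorem}

The plan of splitting into tubes, squeezing them, and sending a compression wave along each is that of Jerrard and Maor \cite{JeMa}. The wave goes back to \cite{MiMu}. To control $\eta_n$ we need a wave that reaches its target exactly and has nearly scale-invariant bounds on all derivatives. We obtain it by taking all cutoffs to be high powers of smooth functions.

We first record two bounds for $\Gamma$. For $\lambda\ge1$ and an integer $N\ge1$, define scaled norms in terms of Fourier coefficients by
\[
\|u\|_{\lambda,j}^2=\sum_\kappa(1+|\kappa|/\lambda)^{2j}|\hat u(\kappa)|^2,\qquad
|u|_{N,j}=\sum_\kappa(1+|\kappa|/N)^j|\hat u(\kappa)| .
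\]

\begin{lemma}\label{bilinear}
Let $0\le s<1$ and $4s<d$. With constants independent of $\lambda$ and $N$:
\begin{itemize}
\item[\rm(a)] $\|\Gamma_uv\|_{\lambda,j}\le C_j\lambda^{1+d/2}\|u\|_{\lambda,j+d+3}\|v\|_{\lambda,j+d+3}$.
\item[\rm(b)] If $u$ and $v$ have period $1/N$ in each variable, then $|\Gamma_uv|_{N,j}\le C_jN|u|_{N,j+3}|v|_{N,j+3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Formulas \eqref{ad} and \eqref{Gamma} give
\begin{equation}\label{symbol}
|\widehat{\Gamma_uv}(\nu)|\le C(1+|\nu|)^{-2s}\sum_{\kappa+\kappa'=\nu}(1+|\kappa|+|\kappa'|)^{1+2s}|\hat u(\kappa)||\hat v(\kappa')| .
\end{equation}
Let $\omega(\kappa)=1+|\kappa|/\lambda$. Then $\omega(\kappa+\kappa')\le\omega(\kappa)\omega(\kappa')$ and $1+|\kappa|+|\kappa'|\le\lambda\,\omega(\kappa)\omega(\kappa')$. By the Cauchy-Schwarz inequality,
\[
\omega(\nu)^j|\widehat{\Gamma_uv}(\nu)|\le C\lambda^{1+2s}(1+|\nu|)^{-2s}\omega(\nu)^{-d}\,\|u\|_{\lambda,j+d+3}\|v\|_{\lambda,j+d+3}.
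\]
Since $4s<d$, we have $\sum_\nu(1+|\nu|)^{-4s}\omega(\nu)^{-2d}\le C\lambda^{d-4s}$. This proves (a).

For (b), take $\lambda=N$. All frequencies lie in $N\mathbb Z^d$. For $\nu\ne0$ the multiplier in \eqref{symbol} is thus at most $CN\omega(\kappa)^3\omega(\kappa')^3$. For $\nu=0$, note that $\ad^\dagger_uv+\ad^\dagger_vu$ has mean zero: its inner product with a constant field $z$ is $\ip v{\nabla_zu}+\ip u{\nabla_zv}=0$. Only $\ad_uv$ contributes, and its multiplier obeys the same bound. Summing gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Put $\gamma=d/2-s-n>0$ and fix an even integer $q\ge kd/\gamma$. The hypothesis gives $d>2s+2>4s$, so Lemma \ref{bilinear} applies.

\medskip\noindent\emph{Step 1: reduction.}
The action is unchanged by right translation and by time reversal. Rescaling time from $[0,1]$ to $[0,T]$ multiplies it by $T^{1-2k}$. Hence $\mathcal Z=\{\varphi:\mathcal E_k(\varphi)=0\}$ is a subgroup, and it suffices to show that it contains a neighbourhood of $e$.

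Let $\varphi$ be $C^1$-close to $e$. The maps $(\varphi^1,\dots,\varphi^i,x_{i+1},\dots,x_d)$ are then diffeomorphisms close to $e$. Their successive quotients write $\varphi$ as a product of $d$ maps close to $e$, each changing one coordinate. So we may assume that
\[
\varphi^{-1}(x,y)=(x-f(x,y),y),\qquad(x,y)\in\mathbb T\times\mathbb T^{d-1},
\]
with $\|f\|_{C^1}$ as small as we wish in terms of $q$. We may also assume $f>0$. Indeed, adding a small positive constant to $f$ composes $\varphi$ with a translation, which is itself a map of this form with positive $f$.

Let $N$ be a large integer and put $R=N^{kd/\gamma}>N$. Constants below may depend on $f$ and $q$, but not on $N$.

\medskip\noindent\emph{Step 2: the waves.}
Choose smooth nonnegative functions as follows:
\begin{itemize}
\item $\zeta_1,\dots,\zeta_J$ on $\mathbb T^{d-1}$, with $\sum_i\zeta_i^q=1$ and $\zeta_i$ supported in an open ball $B(y_i,1/4)$;
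\item $\chi\in C_c^\infty(0,2)$, with $\sum_{\nu\in\mathbb Z}\chi(x+\nu)^q=1$;
\item $\beta\in C_c^\infty(0,1)$, with $\int\beta^q=1$.
\end{itemize}
All are obtained by normalizing ordinary cutoffs. Put $\Psi(t)=\int_{-\infty}^t\beta^q$ and
\[
\Sigma(t,x)=\sum_\nu\chi(x+\nu)^q\,\Psi(R(t-x-\nu)),\qquad
\phi(t,x)=\sum_\nu\chi(x+\nu)\,\beta(R(t-x-\nu)).
\]
These functions are periodic in $x$. We have $0\le\Sigma\le1$, with $\Sigma=0$ near $t=0$ and $\Sigma=1$ near $t=3$. At most one term of $\phi$ is nonzero at any point, so $\Sigma_t=R\phi^q$. Moreover $|\Sigma_t+\Sigma_x|\le2\|(\chi^q)'\|_\infty$.

Let $Z_i(y)=\zeta_i(Ny)$ and $\Theta_i=Z_1^q+\dots+Z_i^q$, with $\Theta_0=0$. For $1\le i\le J$ and $0\le t\le3$, set
\[
H(t,x,y)=x-(\Theta_{i-1}+Z_i^q\Sigma)f .
\]
Then $-H_t=Rf(Z_i\phi)^q$ and $H_x=K-H_t$, where
\[
K=1-(\Theta_{i-1}+Z_i^q\Sigma)f_x-Z_i^q(\Sigma_t+\Sigma_x)f\in[\tfrac12,\tfrac32]
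\]
because $\|f\|_{C^1}$ is small. So $(x,y)\mapsto(H,y)$ is a diffeomorphism. Call its inverse $g_i(t)$. By construction,
\[
g_1(0)=e,\qquad g_i(3)=g_{i+1}(0),\qquad g_J(3)=\varphi .
\]
The velocity of $g_i$ is $u\,\partial_x$, where
\begin{equation}\label{wave}
u=-\frac{H_t}{H_x}=\frac{z^q}{1+z^q},\qquad z=\Big(\frac{Rf}K\Big)^{1/q}Z_i\,\phi .
\end{equation}

\medskip\noindent\emph{Step 3: squeezing.}
Fix $i$. Choose a smooth vector field $Y$ on $\mathbb T^{d-1}$ with $Y(y)=y_i-y$ on $B(y_i,1/4)$, and $\vartheta\in C_c^\infty(0,1)$ with integral one. Let $S_t$, $0\le t\le1$, be the flow of
\[
\log(R/N)\,\vartheta(t)\,\big(0,N^{-1}Y(Ny)\big).
\]
The support of $Z_i$ lies in $N^{d-1}$ balls of radius $1/(4N)$. The map $S_1$ contracts each of them affinely by the factor $N/R$.

Every time derivative of this velocity is $O(N^{-1}\log N)$ in every norm $|\cdot|_{N,j}$. Lemma \ref{bilinear}(b) and induction give $|\eta_n|_{N,1}\le CN^{-1}(\log N)^k$. Thus, along $S_t$,
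\begin{equation}\label{squeezecost}
\|\eta_n\|\le CN^s|\eta_n|_{N,1}\le CN^{s-1}(\log N)^k .
\end{equation}

\medskip\noindent\emph{Step 4: the squeezed wave.}
The curve $S_1g_i(t)$ has velocity $\xi=(u\circ S_1^{-1})\,\partial_x$. At each time its support has volume at most $N^{d-1}R^{-d}$. Near that support, $S_1^{-1}$ is affine and dilates $y$ by $R/N$.

A derivative of $f$, $K$, $Z_i$ or $\phi$ costs at most a factor $R$ in $t$ or $x$, and at most a factor $N$ in $y$. Hence $|\partial^\alpha(z\circ S_1^{-1})|\le C_\alpha R^{1/q+|\alpha|}$ for all space-time derivatives. All derivatives of $z\mapsto z^q/(1+z^q)$ are bounded. So \eqref{wave} and the chain rule give
\[
|\partial^\alpha\xi|\le C_\alpha\lambda^{|\alpha|},\qquad\lambda=R^{1+1/q}.
\]
With the bound on the support, this yields
\[
\|\partial_t^a\xi\|_{\lambda,j}\le C_{a,j}\lambda^{a-d/2}\Lambda,\qquad
\Lambda=N^{(d-1)/2}R^{d/(2q)}\ge1 .
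\]
By Lemma \ref{bilinear}(a), the Leibniz rule and induction on $h$,
\[
\|\partial_t^a\eta_h\|_{\lambda,j}\le C_{a,h,j}\lambda^{a+h-d/2}\Lambda^{h+1}.
\]
Our choices of $q$ and $R$ now give
\begin{equation}\label{wavecost}
\|\eta_n\|\le C\lambda^s\|\eta_n\|_{\lambda,1}\le C\lambda^{-\gamma}\Lambda^k
\le CR^{-\gamma/2}N^{k(d-1)/2}=CN^{-k/2}.
\end{equation}

Join $g_i(0)$ to $g_i(3)$ by the three curves $S_tg_i(0)$, $S_1g_i(t)$ and $S_{1-t}g_i(3)$. Doing so for $i=1,\dots,J$ joins $e$ to $\varphi$ by $3J$ pieces, each constant near its ends. The number of pieces does not depend on $N$. By \eqref{squeezecost} and \eqref{wavecost}, their actions tend to zero as $N\to\infty$. Hence $\varphi\in\mathcal Z$.
\end{proof}

\begin{corollary}\label{sharp}
Under the hypotheses of Theorem \ref{vanish}:
\begin{itemize}
\item[\rm(i)] The curve of translations $x\mapsto x+t^{2k-1}e_1$ solves \eqref{EP}, but is not a minimizer on $[0,T]$ for any $T>0$.
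\item[\rm(ii)] Take $l=1$, initial data at rest, and $I_1=I_0\circ\varphi^{-1}\ne I_0$ with $\varphi$ in the identity component. Then $E$ has no minimizer, for any $\sigma$.
\end{itemize}
Consequently, on $\Diff(\mathbb T^d)$ with $d\ge2k$, the pure Lagrangian and $s\ge0$, the conclusions of Corollary \ref{equiv} and Theorem \ref{exist}{\rm(b)} each hold if and only if $s\ge1$.
\end{corollary}

\begin{proof}
(i) For $\xi=U(t)e_1$ we have $\eta_j=U^{(j)}e_1$ and $m=(-1)^nU^{(2n)}e_1$. So $U=(2k-1)t^{2n}$ solves \eqref{EP}. Let $U_*$ be the polynomial of degree at most $2n-1$ with the same derivatives of order less than $n$ at $0$ and $T$. It is the unique minimizer of $\int|U^{(n)}|^2$ under those conditions, and it differs from $U$. It vanishes to order $n$ at $0$. We can therefore cut it off near $0$, keeping the value of the integral strictly below that of $U$.

The resulting curve rests on an initial interval. It has the required data, except that its endpoint is off by a translation. By Theorem \ref{vanish}, this translation can be performed during the initial interval at arbitrarily small cost.

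(ii) By Theorem \ref{vanish}, $\inf E=0$. A curve that starts at rest with $\eta_n\equiv0$ is constant, because $\|\eta_j(t)\|\le\int_0^t\|\eta_{j+1}\|$. The constant curve has $E>0$.

For the last assertion, note that $s<1$ and $d\ge2k$ imply $d>2s+2k-2$.
\end{proof}

\subsection{Example: $L^2$-splines on the circle}

The $L^2$ geodesic distance vanishes in every dimension \cite{MiMu}. For splines, some restriction on the dimension is necessary.

\begin{theorem}\label{circle}
Let $d=1$, $s=0$ and $k\ge2$. Every $\varphi$ in the identity component satisfies
\[
\max_x\operatorname{dist}(\varphi(x),x)\le\mathcal E_k(\varphi)^{1/2}+4\,\mathcal E_k(\varphi)^{1/4}.
\]
\end{theorem}

The proof applies the regularizing effect of the Burgers operator. The identity of K\'arm\'an-Howarth-Monin type below, and its use to bound increments, follow \cite{GJO,IORT}.

\begin{proof}
Take a competing curve with velocity $u$. Its acceleration is $a=\eta_1=u_t+3uu_x$. Let $\alpha$ be the space-time $L^2$ norm of $a$. Since $\|\eta_j(t)\|\le\int_0^t\|\eta_{j+1}\|$, we have $\alpha^2\le\int_0^1\|\eta_n\|^2dt$.

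The increment $\delta(t,x,h)=u(t,x+h)-u(t,x)$ satisfies
\[
\partial_t\delta+3u\,\partial_x\delta+3\delta\,\partial_h\delta=a(t,x+h)-a(t,x).
\]
Multiply by $3\delta^2$ and integrate in $x$, using $u_x=\partial_h\delta-\partial_x\delta$. This gives
\[
\partial_t\int\delta^3dx+\frac32\,\partial_h\int\delta^4dx=3\int\delta^2\,\big(a(t,x+h)-a(t,x)\big)\,dx .
\]
Put $Q(h)=\int_0^1\!\int\delta^4\,dx\,dt$. Since $u$ vanishes at both ends of the time interval, $Q'\le4\alpha\sqrt Q$. As $Q(0)=0$, it follows that $\sqrt{Q(h)}\le2\alpha h$ for $h\ge0$.

Let $u_j(t,x)$ be the mean of $u(t,\cdot)$ over $[x,x+2^{-j}]$. With $h=2^{-j-1}$,
\[
|u_j-u_{j+1}|=\frac1{2h}\Big|\int_x^{x+h}\delta(t,x',h)\,dx'\Big|
\le\tfrac12h^{-1/4}\|\delta(t,\cdot,h)\|_{L^4}.
\]
Hence $\int_0^1\|u_j-u_{j+1}\|_\infty\,dt\le\sqrt{\alpha/2}\;2^{-(j+1)/4}$. The sum over $j\ge0$ is at most $4\sqrt\alpha$. The spatial mean $u_0$ satisfies $\dot u_0=\int a\,dx$, so $|u_0|\le\alpha$. Therefore $\int_0^1\|u\|_\infty\,dt\le\alpha+4\sqrt\alpha$, and this bounds the displacement of every point. Take the infimum over curves.
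\end{proof}

\section{Outlook and open problems}\label{outlook}

\subsection{Summary and limits of the results}

For spline Lagrangians of every order, the higher-order Euler-Poincar\'e equations characterize the smooth curves with minimizing short arcs in cases (F), (D) and (V). The proof uses two properties of the metric: the bound of Lemma \ref{bounded} and the loop inequality of Lemma \ref{loop}. The results have the following limits.
\begin{itemize}
\item The conditions $\theta<\frac12$ and $\theta'<\frac12$ are sufficient. We do not claim that their constants are optimal.
\item Theorem \ref{exist} concerns data near a free curve. For general data, \cite{TaVi} suggests that a relaxation is needed.
\item The images are smooth and the manifold has no boundary.
\end{itemize}

\subsection{An open problem: weak metrics in low dimension}

Apart from Theorem \ref{circle}, we have not determined whether the spline energy vanishes when $s<1$ and $d\le2s+2k-2$. A bump of width $\varepsilon$ that travels at unit speed has, by scaling, an action of order $\varepsilon^{d-2s-2k+2}$, so the construction of Section \ref{low} stops there. Is the energy positive whenever this exponent is negative? If it is, do short solutions of \eqref{EP} minimize? The borderline case $d=2$, $s=0$, $k=2$ is that of $L^2$-cubics acting on planar images.

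\end{document}
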